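\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cA}{\mathcal A_\theta}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Interacting elastic systems: a short proof]{Regularity and stability of two interacting elastic systems with degenerate damping: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two abstract elastic systems with different speeds are coupled by a damping of fractional order $\theta\in[-1,1]$ which acts only on the sum of their velocities. We give a short proof of the three theorems of Ammari, Shel and Tebou on the regularity and stability of this model, with the sharp regularity exponents found later by Kuang, Liu and Tebou. On each mode, the generator is a diagonal $4\times4$ matrix plus a matrix of rank one. At a given frequency, at most one of the four coordinates is resonant, and that coordinate is recovered from the sum of all four, which the dissipation controls. This gives the optimal resolvent estimate for all $\theta$ at once.
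\end{abstract}

\maketitle

\section{Problem formulation and statements of main results}

Let $A$ be an unbounded, self-adjoint, positive definite operator on a complex Hilbert space $(H,|\cdot|)$, and suppose that $V=D(A^{1/2})$ is compactly embedded in $H$. Given $a,b,\gamma>0$ and $\theta\in[-1,1]$, we study the system
\begin{equation}\label{sys}
\begin{aligned}
y_{tt}+aAy+\gamma A^\theta(y_t+z_t)&=0,\\
z_{tt}+bAz+\gamma A^\theta(y_t+z_t)&=0,
\end{aligned}
\qquad t>0.
\end{equation}
Its energy space is $\cH=V\times H\times V\times H$, where $Z=(u,v,w,z)$ has the norm
\[
\|Z\|^2=a|A^{1/2}u|^2+|v|^2+b|A^{1/2}w|^2+|z|^2 .
\]
The system is governed by the operator
\[
\cA Z=\big(v,\ -aAu-\gamma A^\theta(v+z),\ z,\ -bAw-\gamma A^\theta(v+z)\big).
\]
The domain $D(\cA)$ consists of those $Z\in V^4$ for which the second and fourth entries, a priori in $V'$, lie in $H$. This operator generates a contraction semigroup $(S_\theta(t))_{t\ge0}$; see Section~\ref{s2}.

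For a single equation with the damping $A^\theta y_t$, S.~Chen and Triggiani \cite{CT1,CT2} proved analyticity when $1/2\le\theta\le1$ and Gevrey regularity when $0<\theta<1/2$. Polynomial decay for $\theta<0$ is treated in \cite{LZ}. Ammari, Shel and Tebou \cite{AST} showed that the coupled system \eqref{sys} loses analyticity when $\theta>1/2$. They also proved differentiability, Gevrey regularity and optimal decay rates, through three separate resolvent estimates based on multipliers and interpolation. Kuang, Liu and Tebou \cite{KLT} then obtained the optimal Gevrey classes for $0<\theta<1$, and analyticity at $\theta=1/2$. They too use multipliers, and they derive optimality from an analysis of the point spectrum.

The aim of this note is to obtain the results of \cite{AST}, with the exponents of \cite{KLT}, from one inequality in $\CC^4$. Set
\[
s=\min\{2\theta,\,2-2\theta\}\in[-2,1],\qquad R(\lambda)=(i\lambda-\cA)^{-1}.
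\]
We prove the following statements.

\begin{thm}\label{res}
Let $a\ne b$ and $\theta\in[-1,1]$. Then $i\R$ lies in the resolvent set of $\cA$, and there is $C>0$ such that
\begin{equation}\label{up}
\|R(\lambda)\|\le C(1+|\lambda|)^{-s},\qquad\forall\lambda\in\R.
\end{equation}
Moreover $\limsup_{|\lambda|\to\infty}|\lambda|^s\|R(\lambda)\|>0$, and therefore
\begin{equation}\label{low}
\limsup_{|\lambda|\to\infty}|\lambda|^r\|R(\lambda)\|=\infty,\qquad\forall r>s.
\end{equation}
\end{thm}

\begin{thm}\label{reg}
Let $a\ne b$.
\begin{enumerate}
\item[(i)] The semigroup is analytic if and only if $\theta=1/2$.
\item[(ii)] If $0<\theta<1$, then $t\mapsto S_\theta(t)$ is infinitely differentiable in operator norm on $(0,\infty)$, and for each $\tau>0$ there is $L>0$ such that
\begin{equation}\label{gev}
\|S_\theta^{(k)}(t)\|\le L^{k+1}(k!)^{1/s},\qquad\forall t\ge\tau,\quad\forall k\ge0.
\end{equation}
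In particular, the semigroup is of Gevrey class $\delta$ for every $\delta>1/s$.
\end{enumerate}
\end{thm}

\begin{thm}\label{stab}
Let $a\ne b$.
\begin{enumerate}
\item[(i)] If $0\le\theta\le1$, there are $C,c>0$ with $\|S_\theta(t)\|\le Ce^{-ct}$ for all $t\ge0$.
\item[(ii)] If $-1\le\theta<0$ and $p=-1/(2\theta)$, there is $C>0$ such that
\begin{equation}\label{pol}
\|S_\theta(t)Z\|\le C(1+t)^{-p}\|Z\|_{D(\cA)},\qquad\forall t\ge0,\quad\forall Z\in D(\cA).
\end{equation}
The factor $(1+t)^{-p}$ cannot be replaced by one that is $o(t^{-p})$. In particular, exponential stability fails.
\end{enumerate}
\end{thm}

\begin{rem}
These statements contain all three theorems of \cite{AST}.
\begin{itemize}
\item \emph{Theorem 1.1 of \cite{AST}.} For $\theta\in(1/2,1]$ we have $s=2(1-\theta)$, so its first part follows from \eqref{low} and Theorem~\ref{reg}(i). For $\theta\in(0,1)$ we have $s>0$, so $\log|\lambda|\,\|R(\lambda)\|\to0$ by \eqref{up}. Together with Theorem~\ref{reg}(ii), this gives its second part, with $K_0=0$.
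\item \emph{Theorem 1.2 of \cite{AST}.} The exponent there is $2\theta$ on $(0,1/4]$ and $3\theta/(1+2\theta)$ on $(1/4,1/2]$. Both are at most $s=2\theta$, so \eqref{up}, \eqref{low} and Theorem~\ref{reg}(ii) apply.
\item \emph{Theorem 1.3 of \cite{AST}.} This is Theorem~\ref{stab}, together with \eqref{low} for $\theta<0$ and $r\in(2\theta,0]$.
\end{itemize}
\end{rem}

\begin{rem}
Our contribution is the proof, and chiefly Lemma~\ref{key}. Treating resonant components by the dissipation, and the others by the undamped equation, is the idea behind Hautus and wavepacket tests; see \cite{CPSST} and its references. We apply it inside a single mode, and we keep the full gain on the nonresonant components. That gain is what yields regularity in addition to decay. The two test frequencies in Lemma~\ref{test} are those of \cite{AST}.

The proof of Theorem~\ref{res} is complete at the end of Section~\ref{s3}. From there, Gevrey regularity and decay could be read off from the general criteria of Taylor, Huang--Pr\"uss and Borichev--Tomilov, as is done in \cite{AST}. Since our operator is a direct sum of matrices, we give short direct arguments instead. They are known ones: the contour integral in Section~\ref{s4} is classical \cite{Pa,Ta}, and the use of Plancherel's theorem in Section~\ref{s5} is a simplified form of that in \cite{HS,Wei}.
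\end{rem}

\section{Some technical lemmas}\label{s2}

From now on $a\ne b$. The letters $C,c$ denote positive constants which depend only on $a,b,\gamma,\theta$ and the first eigenvalue of $A$. The space $\CC^4$ carries its Euclidean norm $|\cdot|$ and inner product $(\cdot,\cdot)$. The four numbers
\[
(\mu_1,\mu_2,\mu_3,\mu_4)=(\sqrt a,\,-\sqrt a,\,\sqrt b,\,-\sqrt b)
\]
are distinct. For $\omega,d>0$, define the matrix $M=M(\omega,d)$ by
\[
(M\xi)_j=i\mu_j\omega\,\xi_j-d\sigma,\qquad\text{where }\sigma=\xi_1+\xi_2+\xi_3+\xi_4 .
\]
It is dissipative:
\begin{equation}\label{dis}
\Re(M\xi,\xi)=-d|\sigma|^2 .
\end{equation}
The equation $(i\lambda-M)\xi=f$ reads
\begin{equation}\label{eq}
i(\lambda-\mu_j\omega)\,\xi_j+d\sigma=f_j,\qquad j=1,\dots,4 .
\end{equation}

By compactness, $H$ has an orthonormal basis $(e_n)$ with $Ae_n=\omega_n^2e_n$, where $0<\omega_1\le\omega_2\le\cdots$ and $\omega_n\to\infty$. Put
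\[
d_n=\tfrac12\gamma\,\omega_n^{2\theta},\qquad M_n=M(\omega_n,d_n).
\]

\begin{lem}\label{red}
The operator $\cA$ is unitarily equivalent to the operator $\bigoplus_nM_n$ on $\ell^2(\mathbb N;\CC^4)$, taken with its maximal domain.
\end{lem}

\begin{proof}
Let $u_n,v_n,w_n,z_n$ be the coefficients of $u,v,w,z$ along $e_n$, and set
\[
\xi^n=\tfrac1{\sqrt2}\big(v_n+i\mu_1\omega_nu_n,\ v_n+i\mu_2\omega_nu_n,\ z_n+i\mu_3\omega_nw_n,\ z_n+i\mu_4\omega_nw_n\big).
\]
By the parallelogram law, $Z\mapsto(\xi^n)$ is unitary from $\cH$ onto $\ell^2(\mathbb N;\CC^4)$. The entries of $\xi^n$ add up to $\sqrt2(v_n+z_n)$. When $Z$ is replaced by $\cA Z$, the entries with $j=1,2$ become
\[
\tfrac1{\sqrt2}\big(-\mu_j^2\omega_n^2u_n-\gamma\omega_n^{2\theta}(v_n+z_n)+i\mu_j\omega_nv_n\big)=(M_n\xi^n)_j ,
\]
and likewise for $j=3,4$. Finally, for $Z\in\cH$, the sequence $(M_n\xi^n)$ is square summable exactly when the four entries of $\cA Z$, computed coefficientwise, lie in $V,H,V,H$. This is the condition $Z\in D(\cA)$.
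\end{proof}

By \eqref{dis}, each $e^{tM_n}$, $t\ge0$, is a contraction. Hence $\cA$ generates the contraction semigroup $S_\theta(t)=\bigoplus_ne^{tM_n}$. Also,
\begin{equation}\label{sup}
\|R(\lambda)\|=\sup_n\|(i\lambda-M_n)^{-1}\|,
\end{equation}
and $i\lambda$ belongs to the resolvent set as soon as these inverses exist and the supremum is finite.

Let $\kappa=\frac14\min_{j\ne k}|\mu_j-\mu_k|$. Given $\lambda\in\R$ and $\omega>0$, call the index $j$ \emph{resonant} if $|\lambda-\mu_j\omega|<\kappa\omega$. At most one index is resonant. Set $\chi=1$ if there is one, and $\chi=0$ otherwise. Since $-\mu_j$ is also among the four numbers, $\kappa\le|\mu_j|/2$ for every $j$. Thus
\begin{equation}\label{comp}
\chi=1\quad\Longrightarrow\quad c\,\omega\le|\lambda|\le C\omega .
\end{equation}

\begin{lem}\label{key}
Let $\omega,d>0$, $\lambda\in\R$ and $\Lambda=\omega+|\lambda|$. Then $i\lambda-M$ is invertible, and
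\[
\|(i\lambda-M)^{-1}\|\le C\Big(\frac1\Lambda+\frac d{\Lambda^2}+\frac\chi d\Big).
\]
\end{lem}

\begin{proof}
Let $\xi\in\CC^4$ and $f=(i\lambda-M)\xi$. If $j$ is not resonant, then
\[
\Lambda\le|\lambda-\mu_j\omega|+(1+|\mu_j|)\,\omega\le C|\lambda-\mu_j\omega|,
\]
so \eqref{eq} gives $|\xi_j|\le C(|f|+d|\sigma|)/\Lambda$. The resonant coordinate, if there is one, equals $\sigma$ minus the other three. In both cases,
\[
|\xi|\le C\,\frac{|f|}\Lambda+C\Big(\frac d\Lambda+\chi\Big)|\sigma| .
\]
By \eqref{dis}, $d|\sigma|^2=\Re(f,\xi)\le|f||\xi|$. The last term is therefore at most
\[
C\Big(\frac d\Lambda+\chi\Big)\Big(\frac{|f||\xi|}d\Big)^{1/2}\le\frac12|\xi|+C\Big(\frac d{\Lambda^2}+\frac\chi d\Big)|f| .
\]
Absorbing $\frac12|\xi|$ shows that $i\lambda-M$ is injective, hence invertible, and gives the bound.
\end{proof}

The next lemma shows that the terms $1/d$ and $d/\Lambda^2$ both occur.

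\begin{lem}\label{test}
Let $\nu=\sqrt{(a+b)/2}$. For all $\omega,d>0$,
\[
\|(i\sqrt a\,\omega-M)^{-1}\|\ge\frac1{2d},\qquad\|(i\nu\omega-M)^{-1}\|\ge\frac{c\,d}{\omega^2}.
\]
\end{lem}

\begin{proof}
For $\lambda=\sqrt a\,\omega$ and $\xi=(1,0,0,0)$, equation \eqref{eq} gives $f=(d,d,d,d)$. This proves the first inequality.

For the second, note that the real numbers $\eta_j=1/(\nu-\mu_j)$ satisfy
\[
\eta_1+\eta_2+\eta_3+\eta_4=\frac{2\nu}{\nu^2-a}+\frac{2\nu}{\nu^2-b}=0 .
\]
Take $\lambda=\nu\omega$ and $\xi_j=\eta_j-i\omega/(4d)$. Then $d\sigma=-i\omega$, and \eqref{eq} gives $f_j=(\nu-\mu_j)\,\omega^2/(4d)$. Hence $|f|\le C\omega^2/d$, while $|\xi|\ge|\eta|\ge c$.
\end{proof}

\section{Proof of Theorem \ref{res}}\label{s3}

\noindent{\bf Part 1: The upper bound.} Lemma~\ref{key}, with $\Lambda=\omega_n+|\lambda|$, gives
\begin{equation}\label{mode}
\|(i\lambda-M_n)^{-1}\|\le C\big(\Lambda^{-1}+\omega_n^{2\theta}\Lambda^{-2}+\chi\,\omega_n^{-2\theta}\big).
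\end{equation}
Since $\omega_n\ge\omega_1>0$, we have $\Lambda\ge c(1+|\lambda|)$ and $\omega_n^{2\theta}\le C\Lambda^{\max\{1,2\theta\}}$. As $2-2\theta\ge0$, the first two terms are then at most $C(1+|\lambda|)^{-\min\{1,\,2-2\theta\}}$. If $\chi=1$, then $\omega_n$ is comparable to $1+|\lambda|$ by \eqref{comp}. So the third term is at most $C(1+|\lambda|)^{-2\theta}$, whatever the sign of $\theta$.

Each of the exponents $1$, $2-2\theta$ and $2\theta$ is at least $s$, and the constants do not depend on $n$. By \eqref{sup}, $i\lambda$ lies in the resolvent set and \eqref{up} holds.

\medskip
\noindent{\bf Part 2: Optimality.} By \eqref{sup} and Lemma~\ref{test},
\[
\|R(\sqrt a\,\omega_n)\|\ge c\,\omega_n^{-2\theta},\qquad\|R(\nu\omega_n)\|\ge c\,\omega_n^{-(2-2\theta)} .
\]
One of the right-hand sides is $c\,\omega_n^{-s}$, and $\omega_n\to\infty$. It follows that
$\limsup_{|\lambda|\to\infty}|\lambda|^s\|R(\lambda)\|>0$.\qed

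\section{Proof of Theorem \ref{reg}}\label{s4}

\noindent{\bf Part 1: Analyticity.} We use the textbook characterization \cite[Chapter~1]{LZh}: a contraction semigroup on a Hilbert space, whose generator $G$ has $i\R$ in its resolvent set, is analytic if and only if $\limsup_{|\lambda|\to\infty}|\lambda|\,\|(i\lambda-G)^{-1}\|<\infty$. By Theorem~\ref{res}, this holds for $\cA$ exactly when $s=1$, that is, when $\theta=1/2$.

\medskip
\noindent{\bf Part 2: Differentiability and Gevrey regularity.} Here $0<s\le1$. Let $K$ be the constant in \eqref{up}, and let $\Gamma$ be the curve
\[
\zeta(\lambda)=i\lambda-\frac{(1+|\lambda|)^s}{2K},\qquad\lambda\in\R .
\]
A Neumann series shows that $\zeta-M_n$ is invertible, with $\|(\zeta-M_n)^{-1}\|\le2K$, on the closed region between $\Gamma$ and $i\R$. Since $M_n$ is dissipative, its eigenvalues lie to the left of $\Gamma$. For $t>0$, Cauchy's formula gives
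\[
M_n^ke^{tM_n}=\frac1{2\pi i}\int_\Gamma\zeta^ke^{t\zeta}(\zeta-M_n)^{-1}\,d\zeta .
\]
Indeed, close the arc $|\lambda|\le N$ by its vertical chord. For fixed $n$, the chord contributes $O(N^{k+1}e^{-tN^s/(2K)})$, which tends to zero.

We have $|\zeta(\lambda)|\le C(1+|\lambda|)$, and $|\zeta'(\lambda)|\le C$ for $\lambda\neq0$. So for $t\ge\tau$,
\[
\|M_n^ke^{tM_n}\|\le C^{k+1}\int_0^\infty x^ke^{-\tau x^s/(2K)}\,dx .
\]
With $\varepsilon=s\tau/(4K)$, the inequality $(\varepsilon x^s)^k\le k!\,e^{\varepsilon x^s}$ gives
\[
x^k\le\varepsilon^{-k/s}(k!)^{1/s}e^{\tau x^s/(4K)} .
\]
Hence the operators $T_k(t)=\bigoplus_nM_n^ke^{tM_n}$ satisfy $\|T_k(t)\|\le L^{k+1}(k!)^{1/s}$ for $t\ge\tau$, with $L$ independent of $k$ and $t$. Taylor's formula in each block and the bound on $T_{k+2}$ give
\[
\|T_k(t+h)-T_k(t)-hT_{k+1}(t)\|=O(h^2)\qquad\text{as }h\to0,
\]
for every $t>0$. Since $T_0=S_\theta$, we obtain $S_\theta^{(k)}=T_k$, and \eqref{gev} follows.\qed

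\section{Proof of Theorem \ref{stab}}\label{s5}

\noindent{\bf Part 1: Decay estimates.} Use $\Lambda\ge\omega_n\ge\omega_1$ in \eqref{mode}, and note that $\chi=0$ when $\lambda=0$. This gives
\begin{equation}\label{Kn}
K_n:=\sup_{\lambda\in\R}\|(i\lambda-M_n)^{-1}\|\le C\omega_n^{-s},\qquad\text{and}\qquad\|M_n^{-1}\|\le C\omega_n^{-1}\quad\text{if }\theta<0 .
\end{equation}
Fix $T>0$ and $\xi\in\CC^4$. Let $\varphi(t)=\sin(\pi t/T)\,e^{tM_n}\xi$ on $[0,T]$, and $\varphi=0$ elsewhere. Then $\varphi\in H^1(\R;\CC^4)$, and on $(0,T)$,
\[
\varphi'-M_n\varphi=\frac\pi T\cos(\pi t/T)\,e^{tM_n}\xi .
\]
Since $|e^{tM_n}\xi|$ is nonincreasing, Plancherel's theorem yields
\[
\sqrt{T/2}\;|e^{TM_n}\xi|\le\|\varphi\|_{L^2}\le K_n\|\varphi'-M_n\varphi\|_{L^2}\le\frac{\pi K_n}T\sqrt{T/2}\;|\xi| .
\]
For $T=e\pi K_n$, this says that $\|e^{TM_n}\|\le1/e$. Iterating and using \eqref{Kn}, we find
\begin{equation}\label{dec}
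\|e^{tM_n}\|\le e^{1-t/(e\pi K_n)}\le e^{1-ct\omega_n^s},\qquad\forall t\ge0,\quad\forall n\ge1 .
\end{equation}

If $0\le\theta\le1$, then $s\ge0$ and $\omega_n^s\ge\omega_1^s$, so \eqref{dec} proves (i).

If $\theta<0$, then $s=2\theta$ and $\omega_n^{-1}=(\omega_n^s)^p$. By \eqref{Kn} and \eqref{dec}, for $t>0$,
\[
\|S_\theta(t)\cA^{-1}\|\le C\sup_n\,(\omega_n^s)^pe^{-ct\omega_n^s}\le Ct^{-p}\sup_{x>0}x^pe^{-cx}\le Ct^{-p}.
\]
This proves \eqref{pol} for $t\ge1$. For $t\le1$, it follows from $\|S_\theta(t)\|\le1$.

\medskip
\noindent{\bf Part 2: Optimality of the polynomial rate.} Let $\theta<0$, and let $Z_n$ be a unit vector in the $n$th block. Since $|\sigma|\le2|\xi|$, identity \eqref{dis} gives $\Re(M_n\xi,\xi)\ge-4d_n|\xi|^2$, whence $\|S_\theta(t)Z_n\|\ge e^{-4d_nt}$. The times $t_n=1/d_n$ tend to infinity, and
\[
\|S_\theta(t_n)Z_n\|\ge e^{-4},\qquad\|Z_n\|_{D(\cA)}\le1+\|M_n\|\le C\omega_n\le Ct_n^{\,p}.
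\]
So \eqref{pol} fails with any factor that is $o(t^{-p})$.\qed

\section{Examples of application}

The theorems cover both models considered in \cite{AST}. Let $\Omega\subset\R^N$ be a smooth bounded domain, let $H=L^2(\Omega)$, and let $a\ne b$. The powers $A^\theta$ are taken in the spectral sense.
\begin{enumerate}
\item {\bf Two membranes with fixed edges.} Take $A=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$, so that $V=H^1_0(\Omega)$.
\item {\bf Two clamped plates.} Take $A=\Delta^2$ with domain $H^4(\Omega)\cap H^2_0(\Omega)$, so that $V=H^2_0(\Omega)$.
\end{enumerate}
In each case, Poincar\'e's inequality makes $A$ positive definite, and Rellich's theorem makes the embedding of $V$ in $H$ compact. Theorems~\ref{res}--\ref{stab} therefore hold.

\end{document}
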